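# Torsion, isolating dividing sets, and the spectral order of the contact invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a contact 3-manifold with Giroux torsion has Heegaard Floer spectral order at most one. The best previous bound was two. An $S^1$-invariant contact structure over a surface with boundary has order at most one if its dividing set is isolating, and infinite order otherwise. We also prove that planar $k$-torsion implies order at most $k$, answering a question of Kutluhan, Matić, Van Horn-Morris and Wand.

## 1. Introduction

The main theorems of Mathews [Mat, Theorems 1.1 and 1.2] say that the Heegaard Floer contact invariant vanishes in the presence of Giroux torsion, and that it vanishes for an $S^1$-invariant contact structure exactly when the dividing set is isolating. The first statement is originally due to Ghiggini–Honda–Van Horn-Morris [GHV]. The second is due to Honda–Kazez–Matić [HKM2] and Massot [Mas].

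Kutluhan, Matić, Van Horn-Morris and Wand [KMVW] refined the contact invariant to the *spectral order* $\mathbf o(M,\xi)\in\{0,1,\dots,\infty\}$. It measures the complexity of the holomorphic curves needed to kill the contact class, and it obstructs Stein cobordisms. The best results known to me are these.

* Juhász and Kang [JK] extended $\mathbf o$ to manifolds with convex boundary and obtained $\mathbf o\le2$ from Giroux torsion. Orbegozo Rodriguez [OR] corrected an error in their computation. Both papers record the bound $1$ as a conjecture.
* Wendl [We] introduced planar $k$-torsion, which generalizes Giroux torsion, and proved that it kills the ECH contact invariant. Latschev and Wendl [LW] showed that it implies algebraic $k$-torsion in symplectic field theory. Whether it implies $\mathbf o\le k$ is asked in [KMVW, Question 1.7 of the arXiv version].

We prove the following. The manifold $M$ is compact and connected, and is closed or has convex boundary.

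**Theorem A.** *If $(M,\xi)$ has Giroux $2\pi$-torsion, then $\mathbf o(M,\xi)\le1$.*

**Theorem B.** *Let $B$ be a compact connected oriented surface with nonempty boundary, and let $\Gamma$ be a dividing set meeting every boundary circle. Let $\xi_\Gamma$ be the corresponding $S^1$-invariant contact structure on $B\times S^1$. If $\Gamma$ is isolating, then $\mathbf o(\xi_\Gamma)\le1$. Otherwise $\mathbf o(\xi_\Gamma)=\infty$.*

Here *isolating* means that some component of $B\setminus\Gamma$ misses $\partial B$. The bound is independent of the topology of that component.

**Theorem C.** *If the interior of $(M,\xi)$ contains a planar $k$-torsion domain, then $\mathbf o(M,\xi)\le k$.*

We work over $\mathbb F_2$, where the spectral order is defined. We do not prove that the finite bounds are attained. Each comes from an explicit chain whose boundary is the contact generator, so the mod 2 vanishing theorems follow as well.

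The chain is modelled on the orbit set with one hyperbolic and $k$ elliptic orbits in [We, LW]. We use the language of spinal open books [LVW]. Our Heegaard diagram is related to Klukas's open books for binding sums [Kl].

## 2. Preliminaries

### Diagrams

Let $S$ be a compact connected oriented surface with boundary, and let $H=S\times[-1,1]$ be the standard contact handlebody, with dividing set $\partial S$. Attach contact 2-handles along disjoint curves $c\cup h(c)$, where $c$ is an arc on the positive side and $h(c)$ is an arc on the negative side. This is a partial open book for a contact manifold $N$, and the arcs $c$ form a basis [HKM1].

The Heegaard surface is $S$ together with a band joining the two endpoints, or *feet*, of each $c$. The arcs $c$ and $h(c)$ close up to circles $\alpha_c$ and $\beta_c$, which cross once in the band, at $x_c$. The contact generator is $\mathbf x=\{x_c\}$. Domains have multiplicity zero along the boundary of the Heegaard surface.

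Two opposite quadrants at $x_c$ meet that boundary. In our diagrams $h(c)$ leaves each foot to the right of $c$. The other two quadrants are then the *corner regions* between $c$ and $h(c)$ at the two feet.

We omit the coordinates $x_c$ when writing generators, and write unions of coordinates as products. An arc $c$ is *active* in $\mathbf y$ if $x_c\notin\mathbf y$.

Let $D\ge0$ be a domain from $\mathbf y$ to $\mathbf z$. The multiplicities of the two corner regions of $c$ add up to $1_{x_c\in\mathbf z}-1_{x_c\in\mathbf y}$. Call a foot *used* if its corner region has multiplicity one. We obtain:

**(B)** The boundary $\partial D$ consists of a segment of $c$ and a segment of $h(c)$, possibly trivial, for each $c$ active in $\mathbf y$. These join the coordinates of $\mathbf y$ to those of $\mathbf z$. If $x_c\in\mathbf z\setminus\mathbf y$, exactly one foot of $c$ is used, and both segments end there. Otherwise neither foot is used.

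In particular the diagram is admissible.

A point $v\in h(c)\cap c'$ is *short* if it is a vertex of a triangular region whose opposite side is a segment of $\partial S$ between consecutive feet of $c$ and $c'$. The quadrants at $v$ are this triangle, the corner regions at these two feet, and a fourth region. If their multiplicities are $0,m_1,m_2,m_3$, then $m_1+m_2-m_3=1_{v\in\mathbf y}-1_{v\in\mathbf z}$. Hence:

**(R)** Let $v\in\mathbf y$ be short. If $v\notin\mathbf z$, one of its two adjacent feet is used. If $v\in\mathbf z$, then $D$ vanishes near $v$.

Pieces of curves carrying no part of $\partial D$ may be erased before applying (R).

### Spectral order

Let $|\mathbf y|$ be the number of cycles of the permutation determined by $\mathbf y$. With the usual point measures and Euler measure, put
$$\mu(D)=n_{\mathbf y}(D)+n_{\mathbf z}(D)+e(D),\qquad J_+(D)=\mu(D)-2e(D)+|\mathbf y|-|\mathbf z|.$$
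Suppose $D$ is an embedded surface with $2d$ corners, of which $\kappa$ are concave, and that it misses the stationary coordinates. Then
$$\mu(D)=\chi(D)+\kappa,\qquad J_+(D)=d-\chi(D)+|\mathbf y|-|\mathbf z|.\tag{1}$$

Write $\partial=\sum\partial_i$, where $\partial_i$ counts curves with $J_+=2i$. By definition [KMVW, JK], $\mathbf o\le k$ if some such diagram has chains $Y_0,\dots,Y_k$ with $\sum_i\partial_iY_i=\mathbf x$ and $\sum_i\partial_iY_{i+j}=0$ for all $j>0$. It therefore suffices to find one chain $Y$ with
$$\partial_kY=\mathbf x,\qquad \partial_iY=0\quad(i\ne k).\tag{2}$$

We use two published properties.

* **(F1)** The order is $0$ for overtwisted manifolds and $\infty$ for Stein fillable ones [KMVW, JK].
* **(F2)** If $N\subset\operatorname{Int}M$ is a codimension zero contact submanifold with convex boundary, then $\mathbf o(M)\le\mathbf o(N)$ [JK].

We count curves in Lipshitz's cylindrical setting [Li], with a generic almost complex structure satisfying his conditions (J1)–(J5). By positivity of intersections, the nontrivial components of a curve project into the support of its domain. An embedded polygon with convex corners that misses the stationary coordinates contributes $1$.

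## 3. A general criterion

A compact surface in $(M,\ker\lambda)$ is *Liouville* if $d\lambda$ is an area form on it and $\lambda$ is positive on its boundary, for the orientation given by $d\lambda$.

A *spinal system* in $\operatorname{Int}M$ consists of a contact form $\lambda$ and the following data.

1. An embedded *spine* $\Sigma\times S^1$, where $\Sigma$ is compact with no closed components. The components of $\Sigma=\Sigma\times\{0\}$ are called *vertebrae*. They are Liouville.
2. A compact *paper* $W$ fibred over $S^1$. Its intersection with the spine is $\partial W$, a union of boundary tori of the spine. In each component of $W$ the fibres, called *pages*, are connected Liouville surfaces.
3. Coordinates $(r,p,q)\in(-1,1)\times(\mathbb R/\mathbb Z)^2$ near each torus of $\partial W$. The spine is $r\le0$, with coordinates $(r,p)$ on $\Sigma$ and $q$ on $S^1$. The paper is $r\ge0$, fibred by $p$. Moreover
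$$\lambda=f(r)\,dp+g(r)\,dq,\qquad f,g>0,\quad f'>0>g'.\tag{3}$$

A boundary torus of the spine that is not in $\partial W$ may carry a *tab*. This is a Liouville annulus meeting the system only in one of its boundary circles, which is an $S^1$-fibre of that torus. We require (3) near that fibre, with the tab given by $\{p=0,\ r\ge0\}$.

**Theorem 3.1.** *Let $P$ be a planar page of a spinal system, with $k+1$ boundary circles. Let $\Sigma_0,\dots,\Sigma_n$ be the vertebrae it meets. Assume:*

* **(H1)** *For $j\ge1$, all of $\partial\Sigma_j\times S^1$ lies in $\partial W$. Either $P$ has one boundary circle over $\Sigma_j$, or $\Sigma_j$ is an annulus and $P$ has two.*
* **(H2)** *$P$ has exactly one boundary circle over $\Sigma_0$. Another boundary circle $C$ of $\Sigma_0$ is adjacent to the paper or carries a tab.*
* **(H3)** *Every page whose boundary lies entirely over $C\cup\partial\Sigma_1\cup\dots\cup\partial\Sigma_n$ has positive genus.*

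*Then $\mathbf o(M,\xi)\le k$.*

We call $\Sigma_j$, for $j\geq1$, *simple* or *double* according to the two cases in (H1). Theorem 3.1 is proved in Sections 4–7. We first deduce the main results.

### Proof of Theorem A

The germ of a contact structure along a surface is determined by its characteristic foliation. So, for some small $\epsilon>0$, the manifold $M$ contains $T^2\times(-\epsilon,2\pi+\epsilon)$ with
$$\lambda=\cos\theta\,d\phi_1-\sin\theta\,d\phi_2.\tag{4}$$
Choose an integer $L>0$ with $\theta_0=\arctan(1/L)<\epsilon/2$, and choose $0<\eta<\theta_0$.

Take as paper the layers $|\theta-\pi|\le\eta$ and $|\theta-2\pi|\le\eta$, with pages $\phi_1=\mathrm{const}$. Take as spine the layers
$$[\eta,\pi-\eta],\qquad[\pi+\eta,2\pi-\eta],\qquad[2\pi+\eta,2\pi+2\theta_0],$$
with fibres in the $\phi_2$-direction. The first two have vertebrae $\Sigma_0,\Sigma_1$ given by $\phi_2=0$. The third has vertebra $\phi_2=L\phi_1$.

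On each of these annuli, $\lambda$ is an angular form times a function of $\theta$ that changes sign and has nonzero derivative. So they are Liouville. Condition (3) holds with $p=\pm\phi_1$ and $q=\pm\phi_2$, except next to the third spine component, where $q=L\phi_1-\phi_2$. The annulus $\{\phi_1=0,\ |\theta|\le\eta\}$ is a tab on $\Sigma_0$.

Theorem 3.1 applies with $k=1$ to a page $P$ in the layer around $\theta=\pi$. ∎

### Proof of Theorem B

An $S^1$-invariant contact structure is determined up to isotopy by its dividing set (Lutz, Giroux; see [Gi, HKM2]). So we may choose the invariant form.

Suppose $\Gamma$ is isolating. Since $B$ is connected, some isolated region $R$ is adjacent to a non-isolated region $R'$. The boundary of $R'$ contains an arc of $\Gamma$.

Take as vertebrae slightly shrunken copies of $R$ and its neighbours, equipped with Liouville forms. Join them by the model (4) across $\partial R$, where $\phi_2$ is the fibre coordinate and $\Gamma=\{\theta=0\}$. Use the same model on a small rectangle leading from the vertebra of $R'$ across the arc of $\Gamma$. This invariant form extends over $B$. There is no Stokes obstruction, because each remaining piece of a region abuts a part of $\Gamma$ along which nothing has been prescribed.

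The paper lies over a neighbourhood of $\partial R$, and its pages are vertical annuli. A vertical annulus over the rectangle is a tab. Let $\Sigma_0\subset R'$ and $\Sigma_1\subset R$, and let $P$ be a page between them. Every page has exactly one boundary circle over $\Sigma_1$, and none over the circle $C$ carrying the tab. Theorem 3.1 gives $\mathbf o\le1$.

Now suppose $\Gamma$ is not isolating. Cap $B$ with discs and extend $\Gamma$ by arcs. Add tubes joining all the positive regions of the caps to one another, and likewise for the negative regions. Every region of $B$ touches a cap, so the resulting closed surface has just two regions $\widehat R_\pm$. Add handles in the caps until these have equal genus.

The invariant contact manifold over this closed surface is the boundary of the Stein domain $\widehat R_+\times D^*S^1$, and it contains $(B\times S^1,\xi_\Gamma)$. By (F1) and (F2), $\mathbf o(\xi_\Gamma)=\infty$. ∎

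### Proof of Theorem C

We recall the definition from [We]. A planar $k$-torsion domain $M_0$ is connected and is supported by a blown up summed open book. Thus the complement of its binding circles, interface tori and boundary tori fibres over $S^1$. There are at least two fibred pieces. One of them is disjoint from $\partial M_0$ and has planar pages with $k+1$ boundary circles. Finally, $M_0$ is not *symmetric*: it does not consist of exactly two pieces with diffeomorphic pages, all of whose boundary circles lie on interface tori between the two pieces.

The supported contact structure is unique up to isotopy [We], so we may use the standard Giroux form. It is $\rho^2dp+(1-\rho^2)dq$ near a binding circle, and $\sin\rho\,dp+\cos\rho\,dq$ near an interface or boundary torus. At a boundary torus this model extends slightly into $M$. Small neighbourhoods of the circles and tori form a spine with disc and annulus vertebrae. The rest of $M_0$ is the paper.

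Among the planar pieces disjoint from $\partial M_0$, choose one whose page $P$ has the fewest boundary circles, say $k'+1\le k+1$. Let $\Sigma_0$ come from an interface torus between this piece and another one. Then (H1) and (H2) hold.

Suppose a planar page $Q$ violates (H3). Each boundary circle of $Q$ then lies on an interface torus with $P$ on the other side. By minimality, $Q$ has as many boundary circles as $P$. So these tori account for all of $\partial P$, and $M_0$ is symmetric, a contradiction. Theorem 3.1 gives $\mathbf o\le k'\le k$. ∎

## 4. The diagram and the chain

We now prove Theorem 3.1. By (F1) we may assume that $M$ is tight. We may also assume that the system is connected.

### The surface

Fix a large integer $m$. The *sheets* are the pages over the points of $\frac1m\mathbb Z/\mathbb Z$, together with the tab if there is one. We take $P$ to be a sheet.

A sheet touches a vertebra at isolated boundary points. Translate such a point to $r=p=q=0$. Shrink the vertebra to $r\le-\delta$ and the sheet to $r\ge\delta$, and join them by the band
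$$(r,u)\longmapsto\big(r,\,(1-\tau(r))u,\,-\tau(r)u\big),\qquad |r|\le\delta,\ |u|\le\epsilon.$$
Here $\tau$ increases from $0$ to $1$, has positive derivative in the interior, and is flat at the ends.

On the band, $d\lambda=((1-\tau)f'-\tau g')\,dr\wedge du$ is an area form. The Liouville field is a positive multiple of
$$((1-\tau)f-\tau g)\,\partial_r+\tau'(f+g)u\,\partial_u.$$
It points outward after the corners are rounded. The union $S$ of vertebrae, sheets and bands is therefore Liouville, and a Reeb thickening of $S$ is a standard contact handlebody $H$.

Absorb each band, and a collar of the adjacent boundary circle of the sheet, into the vertebra. Then $S$ consists of vertebrae with *holes* close to their boundaries, and sheets glued to the holes. The holes divide the boundary circles of the vertebrae into *intervals*. Write $w^-$ for the hole preceding $w$ in the boundary orientation, and $I(w)$ for the interval from $w^-$ to $w$.

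We use two kinds of arcs. An *$a$-arc* lies in a vertebra and has its ends in two different intervals. A *$b$-arc* is an arc in a sheet other than the tab, extended at each end by a radial *stub* from the hole to $\partial S$.

Draw a collar of $I(w)$ with the boundary at the bottom, oriented from left to right. Draw the $a$-arcs ending there vertically, and call them $a^1,\dots,a^s$ from left to right. The hole $w$ lies to their right, with its stubs below it.

**Lemma 4.1.** *Any disjoint collection of $a$-arcs and $b$-arcs defines a partial open book for a contact submanifold $N\subset\operatorname{Int}M$, with $h$ as follows.*

* **(D1)** *The arc $h(a^i)$ runs right from the foot of $a^i$, passes under $w$, turns around $w$, and returns above it to just before $a^i$. These "fingers" are nested, with that of $a^1$ innermost. Outside the collars, $h(a)$ runs parallel to $a$ and crosses it once, at a point $y_a$.*
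* **(D2)** *If $b$ has a stub at $w^-$, the corresponding end of $h(b)$ runs right from its foot, passes inside all the fingers along $I(w)$, and enters $w$. Within the sheets, $h(b)$ is the image of $b$ under a diffeomorphism to the next sheet.*

*Proof.* Near a band, $H$ is isotopic to
$$\{|q|\le\epsilon,\ r\le\epsilon\}\ \cup\ \{|p|\le\epsilon,\ r\ge-\epsilon\}.$$
The faces $p=\epsilon$ and $q=\epsilon$ are positive, and the faces $p=-\epsilon$ and $q=-\epsilon$ are negative. The dividing curve runs along the rims $r=\pm\epsilon$ and the two edges $(p,q)=\pm(\epsilon,-\epsilon)$.

Slide each end of an $a$-arc forward along its interval until it lands on the face $p=-\epsilon$, at a point with $r<0$. Consider the disc $a\times[\epsilon,1-\epsilon]$ in the spine. At each end, its boundary crosses the dividing curve at $(p,q)=(-\epsilon,\epsilon)$, runs once along the boundary of the sheet on its negative face, and returns along $a$ on the negative face of the vertebra. This is (D1).

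Similarly, slide each end of a $b$-arc until it lands on the face $q=-\epsilon$ with $r>0$, and carry $b$ through the paper to the next sheet. At each end, the boundary of the resulting disc crosses the dividing curve at $(\epsilon,-\epsilon)$, runs along the next interval on the negative face of the vertebra, and enters the next sheet. This is (D2).

The discs are disjoint, since those of the first kind lie in the spine and those of the second kind in the paper. Each boundary meets the dividing set twice. Legendrian realize the boundaries and make the discs convex. By tightness, each disc has a single dividing arc and no other dividing curve. Their neighbourhoods are the required contact 2-handles. ∎

By (F2), it remains to establish (2) for a suitable collection of arcs.

### The arcs

**On $\Sigma_0$.** Let $w_0$ be the hole of $P$, and let $w_\infty$ be a hole along $C$. Take one arc $a_0$, from $I(w_0)$ to $I(w_\infty)$.

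**On a simple vertebra.** Regard the holes as marked points of the boundary. Take $a$-arcs cutting the vertebra into polygons such that

$(*)$ each polygon contains exactly one hole and meets each interval in at most one segment.

Such arcs exist for all large $m$. Start with a nonempty family of arcs cutting the surface into discs, and put one marked point in each disc. Replace each arc by a band of parallel arcs. Put one marked point at an end of each thin rectangle, with at least one at each end of each band. By adding rectangles, arrange exactly $m$ marked points on each boundary circle.

No interval crosses a whole end of a band, so $(*)$ holds for the original discs. A thin rectangle could meet an interval twice only if the interval joined the two ends of its band across one corner of an original disc. That disc would be a monogon, and its only corner contains its marked point. So $(*)$ holds for the rectangles too. It follows from $(*)$ that each arc borders two distinct polygons.

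**On a double vertebra.** Take parallel spanning arcs $a_i$, $i\in\mathbb Z/2m$. Arrange that the rectangle $G_i$ between $a_i$ and $a_{i+1}$ contains one hole, and that the holes alternate between the two boundary circles. Then $(*)$ holds. Each interval contains two feet, and we number the arcs so that the even arc comes first. We also arrange that the indices of the two holes of $P$ differ by $m$ or $m+1$, so these holes are far apart.

**The $b$-arcs.** For each paper component meeting $\Sigma_1\cup\dots\cup\Sigma_n$, choose a *target* boundary torus. If possible, choose it not to lie over these vertebrae. Otherwise call the holes along it *root holes*. By (H3), a sheet with a root hole has positive genus.

For every hole $w$ of $\Sigma_1\cup\dots\cup\Sigma_n$, choose an arc $b_w$ in the sheet glued to $w$. It has a *near* stub at $w$ and a *far* stub at the target hole of that sheet. If $w$ is a root hole, both stubs are at $w$, and we take $b_w$ to be nonseparating in the sheet. These arcs can be chosen disjoint.

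### The chain

Write $[c\,c']$ for a point of $h(c)\cap c'$, as follows. If $a$ precedes $a'$ in an interval, the finger of $a$ crosses $a'$ twice. The point nearer the boundary is $[a\,a']$, and the other is the *inner* point $[a\,a']^{\rm in}$. If $a$ ends in $I(w)$, the near ends of the $b$-arcs give points $[a\,b_w]$ and $[b_{w^-}\,a]$.

Let $G$ be a polygon with hole $w$, and put $b=b_w$. List and orient its sides $a_1,\dots,a_s$ by following $\partial G$ from $w$. Thus the head of $a_i$ immediately precedes the tail of $a_{i+1}$ on $\partial S$. Define
$$E_G=[b\,a_1][a_1\,a_2]\cdots[a_s\,b].$$
All these points are short, once far ends are erased in the case of a root hole. For a simple vertebra $\Sigma_j$, put
$$e_j=\sum_GE_G.$$

On a double vertebra, write $E_i=E_{G_i}$. Let $\bar E_i$ be obtained from $E_i$ by replacing its point of type $[a\,a']$ with the inner point.

Let $a$ be an arc of a double vertebra, with neighbours $a',a''$. Let $G',G''$ be the rectangles between $a$ and these neighbours, with $b$-arcs $b',b''$. If $a$ is even, put
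$$T'_a=[a\,a'][a'\,b'][b'\,a''][a''\,b''][b''\,a].$$
If $a$ is odd, reverse the two entries of every bracket. Define $T''_a$ by exchanging primes and double primes. Put
$$e_j=\sum_{\{i,l\}:\ l\ne i,\,i\pm1}E_iE_l\ +\ \sum_a(T'_a+T''_a).$$

The chain we shall use is
$$Y=y_{a_0}\,e_1\cdots e_n.$$

## 5. Domains starting at $Y$

Throughout this section, $\mathbf y$ is a term of $Y$, and $D\ge0$ is a domain from $\mathbf y$ to some generator $\mathbf z$.

**Lemma 5.1.** *Suppose $\mathbf y$ contains $E_G$, and that no far end at the hole of $G$, nor its image under $h$, carries part of $\partial D$. Then either $E_G\subset\mathbf z$, or the near foot of $b$ is used.*

*In the second case there are $0\le i<l\le s+1$ such that the used feet of the sides are exactly the heads of $a_1,\dots,a_i$ and the tails of $a_l,\dots,a_s$. The points of $E_G$ between the remaining sides belong to $\mathbf z$.*

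*Proof.* If the head of $a_i$ is used, then $[a_{i-1}\,a_i]\notin\mathbf z$, and the tail of $a_i$ is not used. By (R), the head of $a_{i-1}$ is used. Continuing backward, we find that the near foot of $b$ is used. In the same way, used tails propagate forward to the near foot of $b$. The remaining assertions follow from (R). ∎

**Lemma 5.2.** *The boundary of $D$ does not enter any sheet.*

*Proof.* By (B), we need only examine the segments on active $b$-arcs and on their images. These start at the near ends. We use that $\partial D$ has zero algebraic intersection with every closed curve.

Let $w$ be a non-root hole of $\Sigma_1\cup\dots\cup\Sigma_n$. Its boundary circle is crossed only by $b_w$ and $h(b_{w^-})$, once each. So $\partial D$ cannot cross it unless $b_w$ and $b_{w^-}$ are both active. This happens only for terms $E_iE_l$ on a double vertebra. There Lemma 5.1 shows that the segments are trivial or end at the near feet.

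It remains to consider an active $b_w$ with $w$ a root hole. Root holes lie on simple vertebrae, so no other $b$-arc belonging to that vertebra is active. Thus in the sheet of $w$ only $b_w$ can carry part of $\partial D$, and in the next sheet only $h(b_w)$ can. Intersecting with the circle of the root hole shows that a segment which enters one of these sheets must cross it completely. This is impossible, because some closed curve in the sheet meets the nonseparating arc exactly once. ∎

Consequently $D$ is constant on each sheet, and all far ends may be erased. The generator $\mathbf z$ splits into generators on the vertebrae. Filling in each hole with the multiplicity of its sheet gives a nonnegative *local domain* on each vertebra, which is determined by its boundary. It is zero on vertebrae other than $\Sigma_0,\dots,\Sigma_n$.

Define the *weight* of a local generator to be its number of coordinates of the types $y_a$, $[a\,a']^{\rm in}$ and $[a\,b]$. A path from the boundary to a hole, just to the left of its stubs, crosses only fingers. These paths cut each $h(a)$ into three parts, and the weighted points are those on the middle part. Counting crossings of $\partial D$ with the paths gives, on each vertebra,
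$$\text{total multiplicity at the holes}=\operatorname{wt}(\mathbf y)-\operatorname{wt}(\mathbf z).\tag{5}$$
It also shows that $w$ can be covered only if an active $a$-arc ends in $I(w)$.

**Lemma 5.3.** *The nonzero nonnegative local domains are as follows.*

1. *From $y_a$, there are two bigons to $\mathbf x$, one for each foot. The bigon for a foot in $I(w)$ covers only the hole $w$.*
2. *From $E_G$, there is an embedded convex polygon to $y_a$ for each side $a$ of $G$. It covers no hole and has $J_+=0$. There is also an embedded disc $\Delta_v$ to $\mathbf x$ for each point $v$ of $E_G$. Its only concave corner is $v$. It covers only the hole $w$ for which $v$ lies along $I(w)$.*
3. *From a term $E_iE_l$, the domains are sums of a domain from $E_i$ and one from $E_l$, one of which may be zero.*

*Proof.* The first statement follows from (B) and (D1).

For the second, apply Lemma 5.1. If $l=i+1$, then $\mathbf z=\mathbf x$ on this vertebra. Otherwise the remaining coordinate of $\mathbf z$ lies on $h(a_{l-1})\cap a_{i+1}$. By $(*)$, different sides share an interval only if they are consecutive, and then the image of the later side misses the earlier one. So $l=i+2$, and the coordinate is $y_{a_{i+1}}$.

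In each case $\partial D$ is now determined. It follows the sides of $G$ up to some point, and their images afterwards. By $(*)$, the collars of the intervals met by $G$ are distinct, and we can inspect them separately. At $v=[c\,c']$ there are three cases.

* Only the adjacent foot of $c$ is used. The domain lies between $c$ and $c'$, above the initial segment of $h(c)$. The corner is convex and the hole is not covered.
* Only the adjacent foot of $c'$ is used. The domain is the strip between $h(c)$ and $h(c')$. The corner is convex and the hole is not covered.
* Both are used. The corner is concave and the domain covers the hole.

These pieces fit together to the stated embedded discs. The polygon to $y_a$ has $2(s+1)$ corners and splits one cycle into $s+1$ cycles. So $J_+=0$ by (1).

For the third statement, apply Lemma 5.1 to both factors. Intersections between different $a$-arcs of a double vertebra have the form $h(\text{even})\cap\text{odd}$. So the permutation of $\mathbf z$ has no nontrivial cycle consisting of $a$-arcs, and $\mathbf z$ cannot mix the two factors. ∎

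**Lemma 5.4.** *There are exactly three local domains of index one from $T'_a$ that cover no hole. They are embedded convex polygons with $J_+=0$, and they end at*
$$K_a,\qquad y_{a''}E_{G'},\qquad\bar E_{G''}.$$
*Here $K_a=[a'\,b'][b'\,a''][a''\,b''][b''\,a']$, with the brackets reversed if $a$ is odd. Every other nonzero nonnegative local domain from $T'_a$ that covers no hole has index two.*

*Proof.* Suppose $a$ is even. Besides the points $x$ and $y$, the relevant intersections among the five arcs are
$$[a\,a'],\ [a\,a''],\ [a'\,b'],\ [a''\,b''],\ [b'\,a],\ [b'\,a''],\ [b''\,a],\ [b''\,a'],$$
and the inner versions of the first two. By (5), $\mathbf z$ has weight two. So it is a product of two $y$'s, or one of
$$y_{a''}E_{G'},\quad y_{a'}E_{G''},\quad\bar E_{G'},\quad\bar E_{G''},\quad K_a,\quad T'_a,\quad T''_a.$$

The point $[a\,a']$ is short. If it belongs to $\mathbf z$ and the domain is nonzero, then $\mathbf z=y_{a''}E_{G'}$. Otherwise one of its adjacent feet is used. If this is the foot of $a$, then $\mathbf z$ is $K_a$ or $y_{a'}y_{a''}$. If it is the foot of $a'$, then $\mathbf z$ is $\bar E_{G''}$ or $y_ay_{a''}$.

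In each case (B) determines the domain. Tracing its boundary in (D1) and (D2) gives three embedded convex polygons that miss the stationary coordinates:

| Target | Corners in cyclic order |
|---|---|
| $K_a$ | $[a\,a'],\ x_a,\ [b''\,a],\ [b''\,a']$ |
| $y_{a''}E_{G'}$ | $[a''\,b''],\ x_{b''},\ [b''\,a],\ [b'\,a],\ [b'\,a''],\ y_{a''}$ |
| $\bar E_{G''}$ | $[a\,a'],\ x_{a'},\ [a'\,b'],\ x_{b'},\ [b'\,a''],\ [a\,a'']^{\rm in}$ |

The rectangle lies in the collar containing $[a\,a']$. The first hexagon lies in $G''$, and the second lies in the strip between $h(a)$ and $h(a')$. They split one cycle into two, three and three cycles respectively, so $J_+=0$. The two remaining domains are sums of the first hexagon and a polygon from $E_{G'}$, and have index two.

If $a$ is odd, the same lists hold with every bracket reversed. The first hexagon then lies in the strip between $h(a)$ and $h(a'')$, and the second lies in $G'$. ∎

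**Proposition 5.5.** *The domains that cover no sheet contribute zero to $\partial_iY$ for every $i$.*

*Proof.* Such a domain is a sum of the convex polygons above. It has index one exactly when it is a single polygon. For a term $E_iE_l$, rule (R) shows that this polygon misses the stationary factor. All these polygons have $J_+=0$, so we need only check that their targets cancel.

On a simple vertebra, each $y_a$ occurs twice, once for each adjacent polygon.

On a double vertebra, write $y_i=y_{a_i}$. The targets of $E_i$ add up to $y_i+y_{i+1}$. So the first sum in $e_j$ contributes
$$\sum_lE_l\sum_{i\ne l,\,l\pm1}(y_i+y_{i+1})=\sum_lE_l\,(y_{l+2}+y_{l-1}).$$
In $T'_{a_i}+T''_{a_i}$ the two targets $K_{a_i}$ cancel. So the second sum contributes
$$\sum_i\big(y_{i+1}E_{i-1}+y_{i-1}E_i+\bar E_{i-1}+\bar E_i\big)=\sum_lE_l\,(y_{l+2}+y_{l-1}).$$
The two contributions cancel. ∎

**Proposition 5.6.** *A domain that covers a sheet $Q\ne P$ has no holomorphic representative.*

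*Proof.* The tab has a free boundary circle, so it is never covered. All holes of $Q$ are covered, so each of them is $w_\infty$ or lies on $\Sigma_1\cup\dots\cup\Sigma_n$. By (H3), $Q$ has genus $g\ge1$. In particular it meets no double vertebra, since only copies of $P$ meet those.

By Lemma 5.3, the holes of $Q$ lie on distinct vertebrae. Together with the local domains on these vertebrae, $Q$ forms an embedded component of the support of $D$. This component has at most one concave corner on each boundary circle. By (1), its index is at most $2-2g\le0$. For a generic almost complex structure there is no nontrivial curve of that index. ∎

## 6. The domains covering $P$

Let $w_0,\dots,w_k$ be the holes of $P$. On a double vertebra the two holes of $P$ are far apart. So no domain from $T'_a$ or $T''_a$ covers both, and two discs $\Delta_v$ covering them are disjoint.

By Lemma 5.3, the domains covering $P$ are therefore the embedded planar surfaces
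$$D(v_1,\dots,v_k)$$
obtained by gluing to $P$ the bigon of $a_0$ at $w_0$ and the disc $\Delta_{v_j}$ at $w_j$. They all end at $\mathbf x$. If $a^1,\dots,a^s$ are the arcs ending in $I(w_j)$, then $v_j$ ranges over
$$v^0=[b_{w_j^-}\,a^1],\qquad v^i=[a^i\,a^{i+1}]\quad(0<i<s),\qquad v^s=[a^s\,b_{w_j}].$$
Each tuple $(v_1,\dots,v_k)$ arises from exactly one term of $Y$.

Such a domain has $\chi=1-k$ and $k$ concave corners. If it has $2d$ corners, it turns $k+1$ cycles into $d$ cycles. By (1),
$$\mu=1,\qquad J_+=2k.\tag{6}$$

**Proposition 6.1.** *For a suitable generic almost complex structure, the domains $D(v_1,\dots,v_k)$ together contain exactly one holomorphic curve, up to translation.*

*Proof.* We first use a split complex structure, and then perturb it. The argument extends the familiar slit analysis of annular domains.

**Step 1: the possible sources.** A curve is a pair of holomorphic maps, one to the Heegaard surface and one to the strip $[0,1]\times\mathbb R$. Our domains have multiplicity one. So, apart from trivial strips, the source is the domain cut along disjoint slits. A slit starts at a concave corner and follows either the $\alpha$-curve or the $\beta$-curve into the domain. There is at most one slit at each concave corner.

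For $i\ge1$, the $\beta$-slit from $v^i$ follows the finger of $a^i$ until it meets the boundary at $y_{a^i}$. Cutting all the way leaves the bigon of $a^i$ as the piece containing the hole. Cutting $\Delta_{v^{i-1}}$ all the way along its $\alpha$-slit leaves the same bigon.

We can thus arrange the possibilities at $w_j$, including these bigons, in a linearly ordered set $\Lambda_j$. Start with $\Delta_{v^s}$ with a long $\alpha$-slit. Shorten the slit to zero, and then lengthen the $\beta$-slit until the bigon of $a^s$ is reached. Regard that bigon as $\Delta_{v^{s-1}}$ with a complete $\alpha$-slit, and repeat. Finish by lengthening the $\beta$-slit of $\Delta_{v^0}$. Only the first and last of these slits can enter $P$.

Call $t\in\Lambda_1\times\dots\times\Lambda_k$ *allowed* if its slits are disjoint and do not run into the boundary. It then defines a planar surface $F_t$, with boundary circles $C_0,\dots,C_k$ divided into $\alpha$-arcs and $\beta$-arcs.

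Let $u_t$ be the bounded harmonic function on $F_t$ that equals $0$ on the $\alpha$-arcs and $1$ on the $\beta$-arcs. For a harmonic function $u$, let $\Phi_i(u)$ be the integral of its normal derivative along a curve parallel to $C_i$, with the normal pointing away from $C_i$. Then $\sum_i\Phi_i(u)=0$.

The real part of the map to the strip must be $u_t$, up to the convention $u\leftrightarrow1-u$. So the map exists exactly when $u_t$ has a single-valued harmonic conjugate, that is, when
$$\Phi_0(u_t)=\dots=\Phi_k(u_t)=0.\tag{7}$$
It is then unique up to translation.

**Step 2: existence.** Fix one of the domains, $D^*$, and let $t^*$ be its parameter with no slits. Suppose $C_i$ has $2d_i$ corners. There is a planar branched cover of the disc with boundary degrees $d_0,\dots,d_k$: take the maps $\zeta\mapsto\zeta^{d_i}$ and join their sources by cross-gluing along $k$ pairs of interior slits.

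Identify this cover with $D^*$, matching the corners and the boundary arcs. Near the corners use the local models $\zeta^{1/2}$ and $\zeta^{3/2}$, where $\zeta$ is a half-plane coordinate. Extend the resulting complex structure over the Heegaard surface. Then $t^*$ solves (7).

**Step 3: uniqueness.** Suppose a positive harmonic function is bounded near $C_i$ and vanishes there away from the corners. Then its flux $\Phi_i$ is positive, as one sees by taking circular means in a conformal collar.

Now increase one coordinate $t_j$, by lengthening a $\beta$-slit or shortening an $\alpha$-slit. One of the two surfaces contains the other. On the smaller one, $u_{\rm new}-u_{\rm old}$ is positive by the maximum principle, and it vanishes on $C_i$ for $i\ne j$. This includes the case of a complete slit. Hence
$$\text{increasing }t_j\text{ strictly increases }\Phi_i(u_t)\text{ for every }i\ne j.\tag{8}$$

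Let $t\ne t^*$ be allowed. Move from $t^*$ to $t$ one coordinate at a time. The intermediate parameters are allowed, because their slits through $P$ are contained in those of $t$. Put $A=\{j:t_j>t^*_j\}$.

If $A$ is empty, (8) gives $\Phi_0(u_t)<0$. Otherwise consider
$$\Psi=\sum_{i\notin A}\Phi_i=-\sum_{i\in A}\Phi_i.$$
The first sum includes $i=0$. By (8), raising a coordinate in $A$ increases $\Psi$, and so does lowering a coordinate outside $A$. Thus $\Psi(u_t)>0$. In both cases (7) fails, so $t^*$ is its only solution.

**Step 4: regularity.** The curve at $t^*$ is a graph over $D^*$. An element of the kernel of its normal linearized operator is therefore a holomorphic function $\varphi$ on $D^*$ whose real part vanishes on the boundary arcs.

At a corner, a decaying variation of the map to the Heegaard surface is $O(|\zeta|^{1/2})$. The map itself is asymptotic to a multiple of $\zeta^{1/2}$ or $\zeta^{3/2}$, and the map to the strip is logarithmic. So $\varphi$ is bounded at the convex corners and has at most a simple pole at each concave corner. It follows that
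$$\operatorname{Re}\varphi=\sum_{j=1}^kr_j\Pi_j,\qquad r_j\in\mathbb R,$$
where $\Pi_j$ is the Poisson kernel at the concave corner on $C_j$.

All fluxes of $\operatorname{Re}\varphi$ vanish, while $\Phi_i(\Pi_j)>0$ for $i\ne j$. If $A=\{j:r_j>0\}$ were nonempty, the argument of Step 3 would give $\Psi(\operatorname{Re}\varphi)>0$. Applying this also to $-\varphi$ shows that every $r_j$ is zero. So the kernel consists of translations. The index is one, hence the curve is regular.

**Step 5: perturbation.** Consider a Gromov limit of curves in one of our domains, as the almost complex structure tends to the split one. The partial sums of its levels are nonnegative domains from $\mathbf y$, so Section 5 applies to them.

Exactly one level covers $P$. Any earlier levels add up to polygons from $E_G$ to $y_a$. By Lemma 5.3, the level covering $P$ has a disc $\Delta_v$ or a bigon at each hole. Its source is therefore some $F_t$ satisfying (7).

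By Step 3, $t=t^*$. So the domain is $D^*$, and there is no breaking. There are no ghost components either, since the domain of an embedded curve determines the Euler characteristic of its source [Li]. By Step 4 and the implicit function theorem, every sufficiently small generic perturbation has exactly one curve in $D^*$ and none in the other domains. ∎

## 7. Proof of Theorem 3.1

Choose the almost complex structure of Proposition 6.1. The domains from $Y$ that cover no sheet cancel, by Proposition 5.5. Those that cover a sheet other than $P$ contribute nothing, by Proposition 5.6. Those that cover $P$ contribute $\mathbf x$ once, with $J_+=2k$, by Proposition 6.1 and (6). Thus
$$\partial_kY=\mathbf x,\qquad\partial_iY=0\quad(i\ne k).$$
This is (2), so $\mathbf o(N)\le k$. By (F2), $\mathbf o(M,\xi)\le k$. This proves Theorem 3.1, and with it Theorems A, B and C. ∎
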